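\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,hyperref}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\st}{:\,}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vspan}{Span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\arank}{arank}
\DeclareMathOperator{\prank}{prank}
\DeclareMathOperator{\bias}{bias}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Large subspaces of tensors with high analytic rank]{Subspaces of tensors with high analytic rank and near-optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
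Every subspace of $d$-tensors of side length~$n$ over a finite field is shown to contain a subspace of codimension at most $(1+O_d(1/n))\,rn^{d-1}$ in which each nonzero tensor has analytic rank greater than~$r$.
This holds for all integers $1\leq r\leq n$, and codimension~$rn^{d-1}$ is needed in general.
The result sharpens a theorem of Bri\"et.
Its proof also gives the large-deviation exponent for the bias of a random tensor.
\end{abstract}

\section{Introduction}

The rank-metric codes constructed by Delsarte in~\cite{Del78}, when intersected with a given space of matrices, yield the following statement.

\begin{theorem}[Delsarte]\label{thm:delsarte}
Let~$\F$ be a finite field and let $0\leq r\leq n$ be integers.
Every subspace $V\subseteq \F^{n\times n}$ contains a subspace~$W$ with $\dim(W)\geq \dim(V)-rn$ whose nonzero elements have rank greater than~$r$.
\end{theorem}

Over finite fields, this contains Meshulam's theorem~\cite{Mes85} that a space of dimension more than~$rn$ has an element of rank more than~$r$.
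This paper concerns the corresponding problem for $d$-tensors, by which we mean $d$-linear forms on $\F^n\times\cdots\times\F^n$.
Throughout, $\F$ is a field with~$q$ elements and logarithms are in base~$q$ unless indicated otherwise.
Rank is measured as in the work of Gowers and Wolf~\cite{GW11}.

\begin{definition}[Bias and analytic rank]
Fix a nontrivial additive character $\chi:\F\to\C$ and let $d\geq 2$.
For a $d$-linear form~$T$ on a product of finite-dimensional $\F$-vector spaces, put
\[
\bias(T)=\Exp_{x_1,\dots,x_d}\,\chi\big(T(x_1,\dots,x_d)\big),
\qquad
\arank(T)=-\log\bias(T),
\]
where the~$x_i$ are independent and uniformly distributed.
\end{definition}

Averaging over~$x_i$ first shows that $\bias(T)$ is the probability that the linear form left in the $i$th argument vanishes when the other arguments are random.
Hence the analytic rank of a $d$-tensor lies in~$[0,n]$, it is the usual rank if $d=2$, and it does not increase when an argument is restricted to a subspace.
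In~\cite{Bri21}, Bri\"et obtained the following extension of Meshulam's theorem.

\begin{theorem}[Bri\"et]\label{thm:briet}
Let $n\geq t\geq r\geq 1$ be integers.
A space of $d$-tensors of dimension at least~$tn^{d-1}$ has a subspace of dimension at least $\frac{t}{dr}-1$ whose nonzero elements have analytic rank $\Omega_{\F,d}(r)$.
\end{theorem}

Our main result raises the dimension to $(t-r-O_d(1))n^{d-1}$ and removes the constant factor from the rank.

\begin{theorem}\label{thm:main}
There is an absolute constant~$C$, and for each $d\geq 3$ a constant $c_d>0$, with the following property.
Let $r\geq 0$ be a real number and let~$V$ be a subspace of $d$-tensors.
Then~$V$ has a subspace~$W$ whose nonzero elements have analytic rank greater than~$r$ and such that
\begin{equation}\label{eq:all}
\dim(W)\geq \dim(V)-\big(r+\log(d-1)+C\big)n^{d-1}.
\end{equation}
If~$r$ is an integer and $1\leq r\leq c_dn$, then moreover
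\begin{equation}\label{eq:small}
\dim(W)\geq \dim(V)-rn^{d-1}-2rn.
\end{equation}
In particular, for every integer $1\leq r\leq n$,
\begin{equation}\label{eq:relative}
\dim(W)\geq \dim(V)-\big(1+O_d(1/n)\big)\,rn^{d-1}.
\end{equation}
\end{theorem}

The main term is optimal.
For an integer $r\leq n$, the tensors that involve only the first~$r$ coordinates of~$x_1$ form a space of dimension~$rn^{d-1}$ and have analytic rank at most~$r$.
If~$V$ contains this space, then necessarily $\dim(W)\leq \dim(V)-rn^{d-1}$.

One might hope to remove the error terms altogether, as in Theorem~\ref{thm:delsarte}, but this is not possible in the whole range.
Let~$V$ be the space of all tensors.
Every tensor has bias at least $1-(1-q^{-n})^{d-1}$, so $W=\{0\}$ already for some $r=n-\log(d-1)+o(1)$ as $n\to\infty$.
Thus the term $\log(d-1)$ in~\eqref{eq:all} is needed.
Next, take $q=2$, $d=3$ and $r=n-1$.
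A nonzero $T\in W$ then has fewer than~$2^{n+1}$ pairs~$(x,y)$ with $T(x,y,\cdot)=0$, and $2^{n+1}-1$ pairs have $x=0$ or $y=0$.
Evaluation at any other pair is therefore injective on~$W$, and so
\[
\dim(W)\leq n=\dim(V)-(1+1/n)\,rn^2.
\]
Thus the $O_d(1/n)$ in~\eqref{eq:relative} cannot be replaced by $o(1/n)$.
We do not know if the term~$2rn$ in~\eqref{eq:small} can be dropped.

The strongest bound available so far comes from comparison with the partition rank of Naslund~\cite{Nas20}.

\begin{definition}[Partition rank]
The \emph{partition rank} $\prank(T)$ of a $d$-linear form~$T$ is the least number of terms in an expression of~$T$ as a sum of products $T_1((x_i)_{i\in I})\,T_2((x_i)_{i\notin I})$.
Here $T_1,T_2$ are multilinear and the nonempty set $I\subsetneq[d]=\{1,\dots,d\}$ may vary with the term.
\end{definition}

After polynomial bounds by Janzer~\cite{Jan20} and Mili\'cevi\'c~\cite{Mil19} and a quasi-linear bound by Moshkovitz and Zhu~\cite{MZ22}, the following was recently proved in~\cite[Theorem~1.1]{CY26}.

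\begin{theorem}[Chen--Ye]\label{thm:chenye}
For each $d\geq 2$ there is a constant~$A_d$ such that every $d$-linear form~$T$ over a finite field satisfies
\[
\arank(T)\leq\prank(T)\leq A_d\arank(T).
\]
\end{theorem}

Zheng~\cite{Zhe25} counted tensors of low analytic rank by counting partition-rank decompositions.
With Theorem~\ref{thm:chenye} and the greedy argument in Lemma~\ref{lem:greedy} below, that count gives $\dim(W)\geq \dim(V)-O_d(rn^{d-1})$.
The constant lost in this way is at least exponential in~$d$, as the two ranks of the identity tensor over~$\F_2$ differ by such a factor.
Our proof of~\eqref{eq:all} is self-contained and does not use partition rank.
Theorem~\ref{thm:chenye} enters only in~\eqref{eq:small}, and through it in~\eqref{eq:relative}.
The application of Theorem~\ref{thm:briet} to Szemer\'edi's theorem with random differences has since been improved by other means in~\cite{Zhe25,AT26}, and we do not return to it.

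\subsection{The bias of a random tensor}
We derive~\eqref{eq:all} from a moment bound.

\begin{theorem}\label{thm:moment}
There is an absolute constant~$C$ such that for all $d\geq 3$ and $n\geq 1$, the sum over all $d$-tensors satisfies
\[
\sum_T\bias(T)^{n^{d-1}}\leq \big((d-1)q^{C}\big)^{n^{d-1}}.
\]
\end{theorem}

The hypothesis $d\geq 3$ matters: for matrices the left-hand side is $q^{n^2/4+O(n)}$.

\begin{corollary}\label{cor:random}
Let $d\geq 3$ and put $C'=\log(d-1)+C$.
A uniformly random $d$-tensor~$T$ satisfies, for every integer $0\leq s\leq n$,
\[
q^{-sn^{d-1}}\leq \Pr[\arank(T)\leq n-s]\leq q^{-(s-C')n^{d-1}}.
\]
If $1\leq t\leq n^{d-1}$ and the $x_{i,j}\in\F^n$ are independent and uniform, then
\[
q^{-nt}\leq \Pr\Big[\sum_{i=1}^t x_{i,1}\otimes\cdots\otimes x_{i,d}=0\Big]\leq q^{-(n-C')t}.
\]
\end{corollary}

\begin{proof}
The lower bounds come from the events that~$T$ involves only the first $n-s$ coordinates of~$x_1$, and that all~$x_{i,1}$ vanish.
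The first upper bound is Theorem~\ref{thm:moment} and Markov's inequality.
By orthogonality of characters, the second probability equals $\Exp_T\bias(T)^t$, which is at most $(\Exp_T\bias(T)^{n^{d-1}})^{t/n^{d-1}}$ by Jensen's inequality.
\end{proof}

Both probabilities were studied over~$\F_2$ by Bhrushundi, Harsha, Hatami, Kopparty and Kumar~\cite{BHHKK}, who applied the moment method of Ben-Eliezer, Hod and Lovett~\cite{BHL12}.
For fixed~$d$ and~$\eps$, they bounded the first by $2^{-\Omega(\eps^2n^d)}$ when $s=\eps n$, and the second by $2^{-(1-\eps/2)nt}$ when $t<\eps n^{d-1}/5$.
Corollary~\ref{cor:random} shows that the true value of the first is $2^{-(\eps+o(1))n^d}$.

\section{Proof of Theorem~\ref{thm:main}}

The theorem reduces to a counting problem by the usual Gilbert--Varshamov argument.

\begin{lemma}\label{lem:greedy}
Let~$\mathcal B$ be a nonempty set of $d$-tensors that is closed under scalar multiplication.
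Every subspace~$V$ has a subspace~$W$ with $W\cap\mathcal B=\{0\}$ and $\dim(W)\geq\dim(V)-\log|\mathcal B|$.
\end{lemma}

\begin{proof}
Take $W\subseteq V$ maximal subject to $W\cap\mathcal B=\{0\}$.
If $T\in V\setminus W$, then~$\mathcal B$ contains $\alpha T+T'$ for some $\alpha\ne 0$ and $T'\in W$.
Hence $V\subseteq W+\mathcal B$ and $|V|\leq|W||\mathcal B|$.
\end{proof}

\begin{proposition}\label{prop:small}
For each $d\geq 3$ there is a $c_d>0$ such that for all integers $1\leq r\leq c_dn$, at most $q^{rn^{d-1}+2rn}$ of the $d$-tensors have analytic rank at most~$r$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:greedy} to the set~$\mathcal B$ of tensors of analytic rank at most~$r$.
Each of these contributes at least~$q^{-rn^{d-1}}$ to the sum in Theorem~\ref{thm:moment}, which gives~\eqref{eq:all}.
Proposition~\ref{prop:small} gives~\eqref{eq:small}.
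Finally, \eqref{eq:relative} follows from~\eqref{eq:small} if $r\leq c_dn$ and from~\eqref{eq:all} otherwise.
\end{proof}

To prove Proposition~\ref{prop:small}, we pass in each direction to the span of the slices of low rank.
This is a familiar regularization step; it is used for spaces of polynomials in~\cite{AT26}.
Write~$T[v]_i$ for the $(d-1)$-linear form obtained from~$T$ by setting $x_i=v$.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $A\geq \max\{1,A_{d-1},A_d\}$ be an integer.
Choose $K=K(d)$ with $1-d2^{-K}>2^{-1/A}$ and put $\tau=r+K$.

Let $\arank(T)\leq r$ and set $T_0=T$.
For $i=1,\dots,d$, let~$H_i$ be the span of the vectors $v\in\F^n$ with $\arank(T_{i-1}[v]_i)\leq\tau$, and let~$T_i$ be obtained from~$T_{i-1}$ by restricting the $i$th argument to~$H_i$.
Then
\[
\bias(T_{i-1})=\Exp_{v\in\F^n}\bias(T_{i-1}[v]_i)\leq q^{-\codim(H_i)}\bias(T_i)+q^{-\tau}.
\]
With $T'=T_d$ and $h=\sum_i\codim(H_i)$, we get $q^{-r}\leq q^{-h}\bias(T')+dq^{-\tau}$.
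By the choice of~$K$, this means that $h+\arank(T')<r+1/A$.
So $h\leq r$ and, by Theorem~\ref{thm:chenye},
\[
\prank(T')\leq A(r-h).
\]
Since restriction does not increase the analytic rank, each~$H_i$ is spanned by vectors~$v$ with $\arank(T'[v]_i)\leq\tau$.

Write~$T'$ as a sum of at most $A(r-h)$ products and fix $i\in[d]$.
Without increasing their number, we can write the terms that have a linear form in~$x_i$ as a factor as $\sum_b\ell_b(x_i)B_b$, with linearly independent~$\ell_b$.
There are vectors $v_b\in H_i$ with $\arank(T'[v_b]_i)\leq\tau$ for which the matrix $(\ell_a(v_b))$ is invertible.
After changing the basis of $\vspan(\ell_b)$, and the~$B_b$ accordingly, we may assume it is the identity.
In each of the other terms, the factor containing~$x_i$ has degree at least~$2$, so the term remains a product of two forms of positive degree when we set $x_i=v_b$.
Hence
\[
\prank(B_b)\leq\prank(T'[v_b]_i)+A(r-h)\leq A\tau+Ar=O_d(r).
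\]

Doing this for every~$i$ shows that~$T'$ is a sum of $O_d(r(r-h))$ products of two or three multilinear forms, each of degree at most $d-2$.
So for given $H_1,\dots,H_d$ there are at most $q^{Br(r-h)n^{d-2}}$ possibilities for~$T'$, where $B=B(d)$.
Each is the restriction of at most~$q^{hn^{d-1}}$ tensors, and at most $(dq^n)^h$ tuples $(H_1,\dots,H_d)$ have total codimension~$h$.
If $Br\leq n$, the number of tensors~$T$ is therefore at most
\[
\sum_{h=0}^r(dq^n)^h\,q^{hn^{d-1}+Br(r-h)n^{d-2}}\leq (2d)^r\,q^{rn+rn^{d-1}}.
\]
For~$c_d$ small enough, $1\leq r\leq c_dn$ implies both $Br\leq n$ and $2d\leq q^n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:moment}}

We argue by induction on~$d$.
The next lemma provides the inductive step.
The proposition after it is the base case and is proved in Section~\ref{sec:three}.

\begin{lemma}\label{lem:basis}
For every function $f:\F^n\setminus\{0\}\to[q^{-n},1]$ there is a basis $v_1,\dots,v_n$ of~$\F^n$ such that
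\[
\big(\Exp_{x\ne 0}f(x)\big)^n\leq f(v_1)\cdots f(v_n).
\]
\end{lemma}

\begin{proof}
Choose~$v_j$ to maximize~$f$ outside $\vspan(v_1,\dots,v_{j-1})$ and write $f(v_j)=q^{-b_j}$.
Then $0\leq b_1\leq\cdots\leq b_n\leq n$.
With $\bar b=(b_1+\cdots+b_n)/n$, we have
\[
q^{\bar b}\,\Exp_{x\ne0}f(x)\leq\sum_{j=1}^n\frac{q^j-q^{j-1}}{q^n-1}\,q^{\bar b-b_j}.
\]
The right-hand side is a convex function of $(b_1,\dots,b_n)$, so its maximum on the simplex $0\leq b_1\leq\cdots\leq b_n\leq n$ is attained at a vertex.
At a vertex, for some~$a$, the last~$a$ coordinates equal~$n$ and the others vanish.
The value there is
\[
q^a\,\frac{(q^{n-a}-1)+(q^n-q^{n-a})q^{-n}}{q^n-1}=1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:three}
There is an absolute constant~$C_0$ such that the sum over all $3$-tensors satisfies $\sum_T\bias(T)^{n^2}\leq q^{C_0n^2}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
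The case $n=1$ is trivial, so let $n\geq 2$.
For a $d$-tensor~$T$, define
\[
\beta(T)=\Exp_{x_1,\dots,x_{d-2}\in\F^n\setminus\{0\}}\,q^{-\rank T(x_1,\dots,x_{d-2},\cdot,\cdot)}\in[q^{-n},1].
\]
The bias is the same average with zero vectors allowed, and so
\begin{equation}\label{eq:beta}
\beta(T)\leq\bias(T)\leq\beta(T)+(d-2)q^{-n}\leq(d-1)\beta(T).
\end{equation}
Let $S_d=\sum_T\beta(T)^{n^{d-1}}$.
By Proposition~\ref{prop:three}, $S_3\leq q^{C_0n^2}$.
For $d\geq 4$ we have $\beta(T)=\Exp_{x\ne0}\beta(T[x]_1)$, so Lemma~\ref{lem:basis} gives a basis with
\[
\beta(T)^{n^{d-1}}\leq\prod_{j=1}^n\beta(T[v_j]_1)^{n^{d-2}}.
\]
There are at most~$q^{n^2}$ bases, and for each of them the forms $T[v_j]_1$ determine~$T$.
Hence $S_d\leq q^{n^2}S_{d-1}^n$.
It follows that
\[
n^{1-d}\log S_d\leq C_0+n^{-1}+n^{-2}+\cdots\leq C_0+1,
\]
and~\eqref{eq:beta} finishes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:three}}\label{sec:three}

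In this section all implied constants are absolute.
We view a $3$-tensor as a linear map $T:\F^n\otimes\F^n\to\F^n$.
If~$\mu$ is the uniform probability measure on $\F^n\times\F^n$, then $\bias(T)$ is the $\mu$-measure of the set of \emph{zeros} of~$T$, the pairs~$(x,y)$ with $T(x\otimes y)=0$.

We describe a random procedure that outputs~$T$ with probability at least $\bias(T)^{n^2}q^{-O(n^2)}$.
It does so by guessing linearly independent zeros.
A blind guess is a zero with probability $\bias(T)$, which is what is needed if the zeros span $\F^n\otimes\F^n$.
If they span less, then the early zeros confine the later ones to a small set, making those easier to guess.
We measure this effect along a flag of subspaces.
The numbers~$f_j$ below are modelled on Cartan's characters of a tableau (see~\cite{IL03}), and a related filtration along a fixed flag appears in~\cite{BHHKK}.

\subsection{The procedure}
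First, choose uniformly at random a piece of \emph{advice}, consisting of
\begin{itemize}
\item linearly independent vectors $e_1,\dots,e_m\in\F^n$, where $0\leq m\leq n$;
\item integers $f_1,\dots,f_m\in\{0,\dots,n\}$ and $k\in\{0,\dots,n^2\}$;
\item a set $J\subseteq[m]$.
\end{itemize}
There are $q^{O(n^2)}$ choices.
Put $E_j=\vspan(e_{j+1},\dots,e_m)$ and $E=E_0$, and let
\[
\pi_j:E\otimes\F^n\to(E/E_j)\otimes\F^n
\]
be the quotient map.
The procedure maintains a subspace $U\subseteq\F^n\otimes\F^n$, which is initially~$\{0\}$.
A \emph{step} draws a pair~$(x,y)$ and replaces~$U$ by $U+\vspan(x\otimes y)$.

The steps are grouped into \emph{stages}, one for each $j'\in J\cup\{m\}$ in increasing order (there are none if $m=0$).
Let~$j$ be the index of the stage before~$j'$, with $j=0$ for the first stage.
Then stage~$j'$ has $f_{j+1}+\cdots+f_{j'}$ steps.
In the first stage, pairs are drawn uniformly from $E\times\F^n$.
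In a later stage, each step tosses a fair coin and draws uniformly either from $E\times\F^n$ or from the nonempty set
\begin{equation}\label{eq:guess}
\big\{(x,y)\in(E\setminus E_j)\times\F^n\st\pi_j(x\otimes y)\in\pi_j(U)\big\}.
\end{equation}
After the stages come~$k$ \emph{final steps}, which draw uniformly from $\F^n\times\F^n$.
The output is a uniformly random linear map $\F^n\otimes\F^n\to\F^n$ that vanishes on~$U$.

\subsection{A regular set of zeros}
Fix~$T$ and write $r=\arank(T)$ and $s=n-r$.
Tensors with $s<8$ contribute at most~$q^{8n^2}$ to the sum in Proposition~\ref{prop:three}, so assume that $s\geq 8$.
Let $K_x=\{y\st T(x\otimes y)=0\}$.
For $X\subseteq\F^n$, put
\[
\nu(X)=\mu\{(x,y)\st x\in X,\ y\in K_x\},
\qquad
U(X)=\sum_{x\in X}x\otimes K_x,
\]
and let $u(X)=\dim U(X)$ and $a(X)=\codim\vspan(X)$.

\begin{lemma}\label{lem:fibres}
After possibly exchanging the first two arguments of~$T$, the set
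\[
X_0=\{x\st s-3\leq\dim(K_x)\leq n-r/2+1\}
\]
satisfies $\nu(X_0)\geq q^{-r-2}$.
\end{lemma}

\begin{proof}
Let $X_1=\{x\st\dim(K_x)>n-r/2+1\}$, and define~$Y_1$ in the same way with the two arguments exchanged.
Since $\nu(X_1)\leq q^{-r}$, the set~$X_1$ has density at most~$q^{-r/2-1}$, and so does~$Y_1$.
Hence $\mu(X_1\times Y_1)\leq q^{-r}/4$.
By symmetry we may thus assume that $\nu(\F^n\setminus X_1)\geq\frac38q^{-r}$.
The vectors~$x$ with $\dim(K_x)<s-3$ have $\nu$-measure at most $q^{-r-3}\leq q^{-r}/8$, which leaves $\nu(X_0)\geq q^{-r}/4$.
\end{proof}

The exchange preserves the bias.
At the cost of a factor~$2$ in the sum, we can therefore assume that $\nu(X_0)\geq q^{-r-2}$ holds for~$T$ itself.
It remains to prove that the procedure outputs such a~$T$ with probability at least $q^{-rn^2-O(n^2)}$, since these probabilities sum to at most~$1$.

Set
\[
\lambda=\frac{s}{2n^2},\qquad \kappa=\frac{r}{4n},\qquad \ell=\log\frac{2n}{s},
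\]
so that $0<\ell\leq n$ and $1/\lambda=nq^{\ell}$.
Among the nonempty subsets of~$X_0$, let~$X^*$ maximize
\[
\Psi(X)=\log\nu(X)-\lambda u(X)+\kappa a(X).
\]
Write $U^*=U(X^*)$, $u^*=u(X^*)$, $a=a(X^*)$ and $\nu(X^*)=q^{-R}$.
By maximality, every $X\subseteq X^*$ satisfies
\begin{equation}\label{eq:regular}
\nu(X)\leq q^{-R-\lambda(u^*-u(X))-\kappa(a(X)-a)}.
\end{equation}
Put $t=n-R+a$.
We record that
\begin{equation}\label{eq:t}
R-a\geq r/2-1
\qquad\text{and}\qquad
0\leq t\leq\min\{n,s+a\}.
\end{equation}
Indeed, $X^*\subseteq X_0$ spans a space of codimension~$a$, so $q^{-R}\leq q^{-a}\min\{1,q^{1-r/2}\}$.
This gives the first inequality and $t\leq n$.
From $R\geq r$ we get $t\leq s+a$.
Finally, $t\geq0$ because
\[
a-R\geq\Psi(X^*)\geq\Psi(X_0)\geq-r-2-s/2\geq-n.
\]

\subsection{The correct advice}
Let $E=\vspan(X^*)$ and $m=n-a$.
We choose $e_m,e_{m-1},\dots,e_1$ in this order, starting from $E_m=\{0\}$.
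Given~$E_j$, define for $x\in E\setminus E_j$ the subspace
\[
F_j(x)=\{y\in\F^n\st\pi_j(x\otimes y)\in\pi_j(U^*)\}.
\]
Let $e_j\in E\setminus E_j$ maximize $\dim F_j(x)$, and let~$f_j$ be the maximum.
The kernel of the quotient map $(E/E_j)\otimes\F^n\to(E/E_{j-1})\otimes\F^n$ meets $\pi_j(U^*)$ in $\pi_j(e_j\otimes F_j(e_j))$.
Hence
\begin{equation}\label{eq:dims}
\dim\pi_j(U^*)=f_1+\cdots+f_j,
\end{equation}
and in particular $u^*=f_1+\cdots+f_m$.
By the choice of~$e_j$, the set $D_j=\{(x,y)\st x\in E\setminus E_j,\ y\in F_j(x)\}$ satisfies
\begin{equation}\label{eq:container}
\mu(D_j)\leq q^{f_j-n-a}.
\end{equation}
It contains all zeros~$(x,y)$ with $x\in X^*\setminus E_j$.
The zeros over~$X^*$ that it may miss have relative measure
\[
\phi_j=\nu(X^*\cap E_j)/\nu(X^*).
\]

\begin{lemma}\label{lem:flag}
Let $L=6\ell+12$.
For $L\leq j\leq m$ we have $\phi_j\leq 1/4$ and $f_j\geq t-1$.
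Moreover, $\sum_{L\leq j\leq m}\phi_j=O(\lambda n)$.
\end{lemma}

\begin{proof}
For each $i\in[m]$ there is an $x\in X^*\setminus E_i$, and $F_i(x)\supseteq K_x$.
So $f_i\geq s-3\geq s/2$.
The set $X=X^*\cap E_j$ has $a(X)\geq a+j$.
Also $U(X)\subseteq U^*\cap\ker(\pi_j)$, so $u^*-u(X)\geq js/2$ by~\eqref{eq:dims}.
With $\sigma=s/n$, we have
\[
\frac{\lambda s}{2}+\kappa=\frac{\sigma^2+1-\sigma}{4}\geq\frac16.
\]
So~\eqref{eq:regular} gives $\phi_j\leq q^{-j/6}=\lambda n\,q^{-2-(j-L)/6}$.
As $\lambda n\leq1$, both claims about~$\phi_j$ follow.
For $j\geq L$ we then have $\mu(D_j)\geq\frac34q^{-R}$, and comparing with~\eqref{eq:container} gives $f_j\geq t-1$.
\end{proof}

Let
\[
J=\{j\in[m]\st j\geq L\text{ and }f_j\leq n-\ell\}.
\]
Put $g_j=n-\ell-f_j$ for $j\in J$ and $g_j=0$ otherwise.
Let~$k$ be the least nonnegative integer such that
\begin{equation}\label{eq:k}
n-R+\kappa a+\lambda k\geq s-3.
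\end{equation}

\begin{lemma}\label{lem:final}
Suppose that $k\geq1$ and let $U\subseteq\F^n\otimes\F^n$ be a subspace of dimension less than $u^*+k$.
Then $X'=\{x\in X_0\st x\otimes K_x\subseteq U\}$ satisfies $\nu(X')<\nu(X_0)/2$.
\end{lemma}

\begin{proof}
Otherwise $\Psi(X')\geq-r-3-\lambda(u^*+k-1)$.
Since $\Psi(X')\leq\Psi(X^*)=-R-\lambda u^*+\kappa a$, inequality~\eqref{eq:k} would hold with $k-1$ in place of~$k$.
\end{proof}

Taking~$U$ to be the whole space shows that $k\leq n^2$.
So the data chosen above form a valid piece of advice, and we now condition on the procedure picking it.

\subsection{The probability of success}
Call a step of stage~$j'$ \emph{successful} if
\[
x\in X^*,\qquad y\in K_x,\qquad \pi_{j'}(x\otimes y)\notin\pi_{j'}(U).
\]
Call a final step successful if~$(x,y)$ is a zero of~$T$ and $x\otimes y\notin U$.
As long as all steps succeed, during stage~$j'$ we have $U\subseteq U^*$ and~$\pi_{j'}$ is injective on~$U$.
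By~\eqref{eq:dims}, the stage ends with $\pi_{j'}(U)=\pi_{j'}(U^*)$.
In particular, in the stage that follows stage~$j$, the set~\eqref{eq:guess} equals~$D_j$.

Say that a step has \emph{gain} at least~$\gamma$ if it succeeds with probability at least~$q^{\gamma-n}$, given any history of successful steps.
If all steps succeed, then~$T$ vanishes on~$U$ and $\dim(U)=u^*+k$, so the output is~$T$ with probability $q^{-n(n^2-u^*-k)}$.
Hence, if the gains of the $u^*+k$ steps add up to~$\Gamma$, then the output is~$T$ with probability at least~$q^{\Gamma-n^3}$.
It thus suffices to show that
\begin{equation}\label{eq:goal}
\Gamma\geq sn^2-O(n^2).
\end{equation}

\subsubsection*{The final steps}
If $x\otimes K_x\not\subseteq U$, then $x\otimes y\notin U$ for at least half of the $y\in K_x$.
By Lemma~\ref{lem:final}, a final step therefore succeeds with probability at least $\nu(X_0)/4\geq q^{-r-4}$.
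Its gain is at least $s-4\geq s/2=\lambda n^2$.

\subsubsection*{A step within a stage}
Consider a step of stage~$j'$ and let~$\Delta$ be the number of steps left in the stage, including this one.
Then $\pi_{j'}(U)$ has codimension~$\Delta$ in $\pi_{j'}(U^*)$.
So the set
\[
X'=\{x\in X^*\st\pi_{j'}(x\otimes K_x)\subseteq\pi_{j'}(U)\}
\]
has $u(X')\leq u^*-\Delta$.
With $\delta=\min\{1,\lambda\Delta\}$, it follows from~\eqref{eq:regular} that
\[
\nu(X^*\setminus X')\geq(1-q^{-\lambda\Delta})q^{-R}\geq\tfrac12\delta q^{-R}.
\]
For $x\in X^*\setminus X'$, at least half of the $y\in K_x$ give a success.
With probability at least~$1/2$ the pair is drawn from $E\times\F^n$, which has measure~$q^{-a}$.
So the step succeeds with probability at least $\frac18\delta q^{t-n}$.

Now suppose that the stage is preceded by stage $j\in J$ and that $\lambda\Delta\geq4\phi_j$.
Then $\delta\geq4\phi_j$ by Lemma~\ref{lem:flag}, and so
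\[
\nu\big(X^*\setminus(X'\cup E_j)\big)\geq\tfrac14\delta q^{-R}.
\]
The successful pairs in~$D_j$ thus have measure at least $\frac18\delta q^{-R}$.
By~\eqref{eq:container}, the step succeeds with probability at least $\frac1{16}\delta q^{t-f_j}$.

In summary, the gain is always at least $t-4+\log\delta$, and in the last case it is at least $t-4+\log\delta+(n-f_j)$.

\subsubsection*{Summing over a stage}
Write $\log^+=\max\{\log,0\}$ and note that $\sum_{\Delta\geq1}\log^+(M/\Delta)\leq M/\ln q\leq 2M$ for all $M>0$.
If the first stage has~$P$ steps, then its total gain is at least
\[
(t-4)P-2/\lambda=(t-4)P-O(n^2).
\]
Next consider a stage with~$P$ steps that is preceded by stage $j\in J$.
At most $4\phi_j/\lambda$ of its steps have $\lambda\Delta<4\phi_j$, and each of these misses a gain of at most~$n$.
Since $-\log\delta\leq\ell+\log^+(n/\Delta)$, the total gain of the stage is at least
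\[
(t-4+g_j)P-2n-4n\phi_j/\lambda.
\]

\subsubsection*{Summing over all stages}
Let~$\Gamma_0$ be the total gain of the stages and let $j_1<\cdots<j_w$ be the elements of~$J$.
There are at most~$n$ stages, with $u^*\leq n^2$ steps in all, and stage~$j_i$ has at least~$f_{j_i}$ steps.
Using $g_j\geq 0$ and Lemma~\ref{lem:flag}, we get
\[
\Gamma_0\geq tu^*+\sum_{i=2}^wg_{j_{i-1}}f_{j_i}-O(n^2).
\]
With indices read modulo~$w$, the Cauchy--Schwarz inequality gives $\sum_if_{j_{i-1}}f_{j_i}\leq\sum_if_{j_i}^2$, or equivalently $\sum_ig_{j_{i-1}}f_{j_i}\geq\sum_ig_{j_i}f_{j_i}$.
The term added by reading the indices cyclically is at most~$n^2$.
Hence
\begin{equation}\label{eq:levels}
\Gamma_0\geq\sum_{j=1}^mf_j(t+g_j)-O(n^2).
\end{equation}

All terms of this sum are nonnegative, and those with $j\geq L$ are at least $(n-\ell)t-n$.
The latter is clear if $f_j>n-\ell$.
Otherwise, Lemma~\ref{lem:flag} gives
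\[
f_j(t+g_j)-(n-\ell)t=(f_j-t)(n-\ell-f_j)\geq-n.
\]
So~\eqref{eq:levels} implies that
\[
\Gamma_0\geq(m-L)(n-\ell)t-O(n^2)\geq mnt-(L+\ell)nt-O(n^2).
\]
By~\eqref{eq:t}, the main term is
\[
mnt=n^2(n-R)+na(R-a)\geq n^2(n-R)+\tfrac12nar-n^2.
\]
For the second term, note that $\ell s=O(n)$.
Also $\ell\leq\log_2(2+2r)$, so $7\ell\leq r/4+O(1)$.
Using~\eqref{eq:t} again,
\[
(L+\ell)nt\leq7\ell n(s+a)+12n^2\leq\tfrac14nar+O(n^2).
\]
Since $\frac14nar=n^2\kappa a$, we conclude that $\Gamma_0\geq n^2(n-R+\kappa a)-O(n^2)$.
Adding the final steps and applying~\eqref{eq:k} gives
\[
\Gamma\geq n^2(n-R+\kappa a+\lambda k)-O(n^2)\geq sn^2-O(n^2).
\]
This is~\eqref{eq:goal}.
The correct advice is picked with probability~$q^{-O(n^2)}$, so the procedure outputs~$T$ with probability at least $q^{-rn^2-O(n^2)}$.
This proves Proposition~\ref{prop:three}.\qed

\end{document}
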